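\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cx}{\leq_{cx}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tS}{\widetilde{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Decoupling of Nonnegative Tangent Sequences via Record Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the sum of an adapted sequence of nonnegative random variables, and let $\tS$ be the sum of its decoupled tangent sequence. It has been known since the 1980s that
$$\|\tS\|_p\le C_p\,\|S\|_p$$
for $p\ge 1$. We find the best constant in this inequality. It equals $\|D_p\|_p$, where $D_p$ is the generalized Dickman random variable with parameter $p$. For example, $C_2=\sqrt5$. For $0<p<1$, the same expression is the best constant in the reverse inequality.

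Both results follow from a bound that is tight for every distribution of $S$ and every convex function $\varphi$:
$$\Exp\,\varphi(\tS)\le \Exp\,\varphi(S^*).$$
When $S$ has a continuous distribution, $S^*$ is obtained by taking the record values of a sequence of independent copies of $S$ and adding up those that lie below one more independent copy. As applications, we get optimal inequalities for randomly stopped sums, for the cost of replaying an adaptive policy, and for exponential moments of decoupled sums.
\end{abstract}

\section{Introduction}
We study sums of nonnegative random variables that are generated one at a time, where the distribution of each term may depend on the past. Examples include randomly stopped sums, integrals of predictable processes, and the amount of a resource consumed by an adaptive algorithm. A standard way to analyze such a sum is to run the process once, write down the distribution used at each step, and then sample all terms afresh from these distributions. The new terms are conditionally independent. We ask how much this operation can change the sum.

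\begin{definition}\label{def:decoupled}
Let $\calF_0\subseteq\dots\subseteq\calF_n$ be a filtration, and let $d_i\ge 0$ be $\calF_i$-measurable for $i=1,\dots,n$. A sequence $e_1,\dots,e_n$ is a \emph{decoupled tangent sequence} for $d_1,\dots,d_n$ if the $e_i$ are conditionally independent given $\calF_n$, and the distribution of $e_i$ given $\calF_n$ equals the distribution of $d_i$ given $\calF_{i-1}$. We write
$$S=\sum_{i=1}^n d_i,\qquad \tS=\sum_{i=1}^n e_i .$$
\end{definition}

Such a sequence always exists on an extension of the probability space. The books of Kwapie\'n and Woyczy\'nski~\cite{KW} and of de la Pe\~na and Gin\'e~\cite{PG} develop the theory and its applications.

Here is an example to keep in mind. We toss a coin that shows heads with a very small probability. At the first head, we collect a prize of $1$ and stop. With enough tosses, $S=1$ with probability close to one. In the decoupled experiment, we make the same number of tosses again and collect a prize for every head. In the limit, $\tS$ is the geometric random variable $G$ with
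\begin{equation}\label{eq:geom}
\Pr(G=k)=2^{-k-1},\qquad k=0,1,2,\dots
\end{equation}
The mean is still $1$, but the second moment has grown from $1$ to $3$. A basic result of the theory says that moments never change by more than a constant factor.

\begin{theorem}[Zinn~\cite{Zinn}, Hitczenko~\cite{H88}]\label{thm:old}
For every $p>0$, the ratio $\|\tS\|_p/\|S\|_p$ is bounded above and below by positive constants that depend only on $p$.
\end{theorem}

We are interested in the upper bound for $p\ge1$ and the lower bound for $p\le 1$. These two bounds limit how much more spread out $\tS$ can be than $S$. The familiar telescoping argument gives an explicit constant. Write $\tS_i=e_1+\dots+e_i$. For $p\ge 1$,
$$\Exp\,\tS^p=\sum_{i=1}^n\Exp\big[(\tS_{i-1}+d_i)^p-\tS_{i-1}^p\big]\le \Exp\big[(\tS+S)^p-\tS^p\big],$$
and Minkowski's inequality yields
\begin{equation}\label{eq:baseline}
\|\tS\|_p\le \frac{1}{2^{1/p}-1}\,\|S\|_p .
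\end{equation}
For $p\le 1$, both inequalities are reversed. This argument applies to any pair of tangent sequences, so it does not benefit from conditional independence.

Best constants are known in two neighboring problems. First, suppose we replace $e_i$ with its conditional mean. Then the inequality of Garsia and Neveu (see~\cite{Garsia}) states that $\|\sum_i\Exp[d_i\mid\calF_{i-1}]\|_p\le p\|S\|_p$, and the constant $p$ is optimal (see Wang~\cite{Wang}). Second, suppose we replace the $e_i$ with independent random variables that have the unconditional distributions of the $d_i$. This setting was introduced by de la Pe\~na~\cite{P90}. Makarychev and Sviridenko~\cite{MS} showed that the best constant there is the $L_p$ norm of a Poisson random variable with mean $1$. In the tangent setting both sources of fluctuation are present at once. To our knowledge, the best constant has not been determined for any $p\neq 1$.

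We determine it for all $p$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate $1$ on $(0,\infty)$. Define
\begin{equation}\label{eq:dickman}
D_p=\sum_{k=1}^\infty e^{-\Gamma_k/p},\qquad B_p=\Exp\big[D_p^{\,p}\big].
\end{equation}
The distribution of $D_p$ is the \emph{generalized Dickman distribution} with parameter $p$ (see e.g.~\cite{PW}).

\begin{theorem}\label{thm:moments}
In the setting of Definition~\ref{def:decoupled},
\begin{align*}
\Exp\,\tS^p&\le B_p\,\Exp\,S^p\qquad\text{for } p\ge 1,\\
\Exp\,\tS^p&\ge B_p\,\Exp\,S^p\qquad\text{for } 0<p\le 1.
\end{align*}
The constant $B_p$ is optimal for every $p>0$.
\end{theorem}

We have $B_2=5$, $B_3=83/2$ and $B_4=1447/3$. In general, $p\le B_p^{1/p}\le 1.223\,p$ for $p\ge 1$, while the constant in~(\ref{eq:baseline}) grows as $p/\ln 2\approx 1.443\,p$ (see Appendix~\ref{sec:values}). Note that the coin example is not the worst case. To reach $B_p$, the prize has to grow exponentially with the number of tosses.

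The remaining halves of Theorem~\ref{thm:old} (the lower bound for $p>1$ and the upper bound for $p<1$) pose a different extremal problem, which we do not solve here. For results in that direction, see Hitczenko~\cite{H94}, who obtained a constant independent of $p\ge1$, and de la Pe\~na, Yao and Alemayehu~\cite{PYA}, who studied second moments.

\subsection{General Inequality}
Theorem~\ref{thm:moments} is a consequence of a more precise result: we identify the worst case for each fixed distribution of $S$.

\begin{definition}
Let $X$ and $Y$ be nonnegative integrable random variables. We write $X\cx Y$ if $\Exp\,\varphi(X)\le\Exp\,\varphi(Y)$ for all continuous convex functions $\varphi$ on $[0,\infty)$. The expectations may equal $+\infty$.
\end{definition}

Throughout the paper, $T$ is an exponential random variable with mean $1$, independent of the points $\Gamma_k$. For a nonnegative random variable $Z$, let
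$$H(a)=-\ln\Pr(Z>a),\qquad Q(t)=\inf\{a\ge 0: H(a)\ge t\}.$$
The function $Q$ is nondecreasing and vanishes for $t\le 0$. For $a\ge0$,
\begin{equation}\label{eq:QH}
Q(t)>a\quad\text{if and only if}\quad t>H(a).
\end{equation}
Hence $Q(T)$ has the same distribution as $Z$.

\begin{definition}
The \emph{record transform} of $Z$ is the random variable
\begin{equation}\label{eq:star}
Z^*=\sum_{k=1}^\infty Q(T-\Gamma_k).
\end{equation}
\end{definition}

Only finitely many terms are nonzero. A Poisson process on $(0,T)$ is invariant under reflection, so $Z^*$ has the same distribution as
\begin{equation}\label{eq:star2}
\sum_{k:\,\Gamma_k<T}Q(\Gamma_k).
\end{equation}
This explains the name. If $Z$ has a continuous distribution, then $Q(\Gamma_1),Q(\Gamma_2),\dots$ are distributed as the successive records in a sequence of independent copies of $Z$ (see Resnick~\cite{Resnick}, Section~4.1). In~(\ref{eq:star2}) we add up the records that lie below the independent copy $Q(T)$.

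We will often use the following consequence of memorylessness: for $s\ge 0$,
\begin{equation}\label{eq:shift}
\text{$Q(T-s)$ is a copy of $Z$ with probability $e^{-s}$, and is $0$ otherwise.}
\end{equation}
In particular, $\Exp Z^*=\Exp Z\cdot\int_0^\infty e^{-s}ds=\Exp Z$.

\begin{theorem}\label{thm:main}
I. In the setting of Definition~\ref{def:decoupled}, if $\Exp S<\infty$, then
$$\tS\cx S^*.$$

II. For every nonnegative integrable $Z$, there are adapted sequences, indexed by $m=1,2,\dots$, whose sums are distributed exactly as $Z$ and whose decoupled sums $\tS^{(m)}$ satisfy
$$\lim_{m\to\infty}\Exp\,\varphi(\tS^{(m)})=\Exp\,\varphi(Z^*)$$
for every continuous convex $\varphi$.
\end{theorem}

Thus the record transform plays the same role for decoupled sums as the Hardy--Littlewood transform does for maxima of martingales (Blackwell and Dubins~\cite{BD}, Dubins and Gilat~\cite{DG}).

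We present applications in Section~\ref{sec:applications}. In Section~\ref{sec:moments}, we derive Theorem~\ref{thm:moments} from Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and discuss extensions in Section~\ref{sec:general}.

\section{Applications}\label{sec:applications}

\subsection{Randomly Stopped Sums}
Let $\xi_1,\xi_2,\dots$ be independent nonnegative random variables, and let $V_n=\xi_1+\dots+\xi_n$. Let $\tau$ be a stopping time, and let $\tau'$ be a copy of $\tau$ that is independent of the $\xi_i$. Wald's equation says that $\Exp V_{\tau'}=\Exp V_\tau$. Klass~\cite{K88,K90} showed that the other moments of $V_\tau$ and $V_{\tau'}$ agree up to constant factors.

\begin{corollary}
For $p\ge 1$, we have $\Exp V_{\tau'}^p\le B_p\,\Exp V_\tau^p$. For $0<p\le 1$, the reverse inequality holds. The constant is optimal in both cases.
\end{corollary}
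\begin{proof}
Take $d_i=\xi_i\one\{\tau\ge i\}$ and $e_i=\xi_i'\one\{\tau\ge i\}$ for $i\le n$, where $(\xi_i')$ is an independent copy of $(\xi_i)$. Apply Theorem~\ref{thm:moments} and let $n\to\infty$. The examples showing that $B_p$ is optimal (Sections~\ref{sec:moments} and~\ref{sec:main}) are sums of independent random variables stopped at the first nonzero term.
\end{proof}

\subsection{Replaying an Adaptive Policy}
Consider finitely many items with independent nonnegative random sizes. An adaptive policy picks distinct items one by one and observes their sizes. A common way to obtain a nonadaptive solution is to run the policy on simulated sizes and output the items that it picks (see Gupta, Nagarajan and Singla~\cite{GNS} and Bradac, Singla and Zuzic~\cite{BSZ}). If $S$ is the total size picked by the policy, then the true total size of the nonadaptive solution is distributed as $\tS$.

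By Theorem~\ref{thm:moments}, if the cost of total size $x$ is $x^p$ with $p\ge 1$, then this method increases the expected cost by a factor of at most $B_p$. If the reward is $x^p$ with $p<1$, then it retains at least a $B_p$ fraction of the expected reward. Neither guarantee can be improved for this method. For $p<1$, the reversed form of~(\ref{eq:baseline}) and the optimality of $B_p$ give $B_p\ge(2^{1/p}-1)^{-p}>1/2$. For comparison, the tight factor for general monotone submodular rewards is $1/2$~\cite{BSZ}.

If the policy obeys a hard budget, then the coin example is the worst case.

\begin{corollary}\label{cor:budget}
If $S\le 1$, then $\Exp\,\varphi(\tS)\le\sum_{k\ge0}2^{-k-1}\varphi(k)$ for every nondecreasing convex $\varphi$. This bound is optimal.
\end{corollary}
\begin{proof}
We have $Q\le 1$. So $S^*$ is at most the number of points $\Gamma_k<T$, which has distribution~(\ref{eq:geom}). Equality holds when $S=1$. Now apply both parts of Theorem~\ref{thm:main}.
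\end{proof}

\subsection{Exponential Moments}
De la Pe\~na~\cite{P94} bounded the moment generating function of $S$ in terms of that of $\tS$. We obtain the optimal bound in the other direction.

\begin{corollary}
If $\Exp S<\infty$, then for every real $\lambda$,
$$\Exp\,e^{\lambda\tS}\le\int_0^\infty\exp\Big(\int_0^t\big(e^{\lambda Q(s)}-2\big)\,ds\Big)\,dt .$$
The bound is optimal for every distribution of $S$.
\end{corollary}
\begin{proof}
Given $T=t$, the exponential moment of~(\ref{eq:star2}) equals $\exp\big(\int_0^t(e^{\lambda Q(s)}-1)\,ds\big)$. Integrate against $e^{-t}dt$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}}\label{sec:moments}
In this section, we assume Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We may assume that the $d_i$ are bounded. Indeed, $\min(e_i,K)$ is a decoupled tangent sequence for $\min(d_i,K)$, and we can let $K\to\infty$ by monotone convergence.

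Let $p\ge 1$. By Theorem~\ref{thm:main}, $\Exp\,\tS^p\le\Exp(S^*)^p$. By~(\ref{eq:shift}), $\|Q(T-s)\|_p=e^{-s/p}\|S\|_p$. We condition on $\Gamma=(\Gamma_k)$ and apply Minkowski's inequality to~(\ref{eq:star}):
$$\Exp\big[(S^*)^p\mid\Gamma\big]^{1/p}\le\sum_{k=1}^\infty e^{-\Gamma_k/p}\,\|S\|_p=D_p\,\|S\|_p .$$
Raising both sides to the power $p$ and averaging over $\Gamma$, we get $\Exp(S^*)^p\le B_p\,\Exp S^p$.

For $p\le 1$, the function $-x^p$ is convex, and Minkowski's inequality for nonnegative random variables is reversed. So the same steps give $\Exp\,\tS^p\ge\Exp(S^*)^p\ge B_p\,\Exp S^p$.

We now show that $B_p$ is optimal. By part II of Theorem~\ref{thm:main}, applied to $x^p$ or to $-x^p$, it suffices to find bounded random variables $Z$ for which $\Exp(Z^*)^p/\Exp Z^p$ tends to $B_p$. Fix $L>0$ and let $Z=e^{\min(T,L)/p}$. Then $Q(t)=e^{\min(t,L)/p}$ for $t>0$, and $\Exp Z^p=L+1$.

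If $T=t\le L$, then $Z^*=e^{t/p}\sum_{\Gamma_k<t}e^{-\Gamma_k/p}$. Hence
$$\Exp(Z^*)^p=\int_0^L b(t)\,dt+\Exp\big[(Z^*)^p\,\one\{T>L\}\big],\qquad\text{where}\quad b(t)=\Exp\Big(\sum_{\Gamma_k<t}e^{-\Gamma_k/p}\Big)^p .$$
If $T=L+u$ with $u>0$, then
$$Z^*\le e^{L/p}\Big(\#\{k:\Gamma_k\le u\}+\sum_{\Gamma_k>u}e^{-(\Gamma_k-u)/p}\Big).$$
The event $T>L$ has probability $e^{-L}$. Given this event, the two terms in parentheses are independent copies of $G$ and $D_p$. So its contribution is at most $\Exp(G+D_p)^p$, which is finite (see~(\ref{eq:mgf})) and does not depend on $L$. Since $b(t)$ increases to $B_p$, we get $\Exp(Z^*)^p/(L+1)\to B_p$ as $L\to\infty$.
\end{proof}

\section{Convex Order Inequality}\label{sec:main}
We now prove Theorem~\ref{thm:main}. We begin with the example for part II, since it shows what the proof of part I has to preserve.

\begin{proof}[Proof of part II, assuming part I]
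Let $n=m^2+1$. Split $(0,\infty)$ into the intervals $I_i=((i-1)/m,\,i/m]$ for $i<n$, and $I_n=(m,\infty)$. Take a Poisson process $\Pi$ of rate $1$ that is independent of $\Gamma$, and let $T$ be its first point. Let $\calF_i$ be generated by the restriction of $\Pi$ to $I_1\cup\dots\cup I_i$.

Let $\xi_i$ be the value of $Q$ at the first point of $\Pi$ in $I_i$, and let $\xi_i=0$ if there is no such point. Define $\xi_i'$ in the same way using $\Gamma$. Let $\tau$ be the index of the interval containing $T$. Put
$$d_i=\xi_i\one\{\tau\ge i\},\qquad e_i=\xi'_i\one\{\tau\ge i\}.$$
The event $\{\tau\ge i\}$ belongs to $\calF_{i-1}$, and $\xi_i$ is independent of $\calF_{i-1}$. So $(e_i)$ is a decoupled tangent sequence for $(d_i)$. The sum $S=Q(T)$ is distributed as $Z$.

Almost surely, for all large enough $m$, the points $\Gamma_k<T$ lie in distinct intervals, and $I_\tau$ contains no point of $\Gamma$. Then $\tS^{(m)}$ equals the sum~(\ref{eq:star2}).

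All the random variables $\tS^{(m)}$ and $Z^*$ have the same mean. So we may subtract an affine function from $\varphi$ and assume that $\varphi\ge0$. Fatou's lemma gives $\liminf_m\Exp\,\varphi(\tS^{(m)})\ge\Exp\,\varphi(Z^*)$, and part I gives the matching upper bound.
\end{proof}

In this example, the whole sum arrives in one jump, every jump is unlikely, and small jumps are attempted before large ones. The proof of part I moves an arbitrary process toward this form. We need the following standard properties of the convex order (see Shaked and Shanthikumar~\cite{SS}, Section~3.A; item 3 goes back to Meilijson and N\'adas~\cite{MN}). Below, $U$ is uniform on $(0,1)$, and $F_X^{-1}$ is the quantile function of $X$.

\begin{fact}\label{fact:cx}
The following statements hold for nonnegative integrable random variables.
\begin{enumerate}
\item Suppose that $\Exp X=\Exp Y$. Then each of the following is equivalent to $X\cx Y$:
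\begin{enumerate}
\item $\Exp(X-c)_+\le\Exp(Y-c)_+$ for all $c\ge0$;
\item $\int_u^1F_X^{-1}\le\int_u^1F_Y^{-1}$ for all $u\in[0,1]$.
\end{enumerate}
\item If the $X_i$ are independent, the $Y_i$ are independent, and $X_i\cx Y_i$ for $i=1,\dots,n$, then $\sum_iX_i\cx\sum_iY_i$.
\item Let $X_1,\dots,X_n$ have any joint distribution. If each $X_i$ is distributed as $f_i(U)$ for a nondecreasing function $f_i$, then $\sum_iX_i\cx\sum_if_i(U)$.
\end{enumerate}
\end{fact}

We first work with random variables taking values in $\{0,1,\dots,M\}$. Let $N(t)=\#\{k:\Gamma_k\le t\}$. Define
$$\calC=\{\ell\in\mathbb{R}^M:\ell_1\ge\dots\ge\ell_M\ge0\},\qquad J(\ell)=\sum_{a=1}^MN(\ell_a)\quad\text{for }\ell\in\calC.$$
With $\ell_{M+1}=0$, we have
\begin{equation}\label{eq:J}
J(\ell)=\sum_{j=1}^Mj\,\big(N(\ell_j)-N(\ell_{j+1})\big).
\end{equation}
So $J(\ell)$ is a compound Poisson random variable, and $\ell_a$ is the expected number of its jumps of size at least $a$. The sum of independent copies of $J(\ell)$ and $J(\ell')$ is distributed as $J(\ell+\ell')$.

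Our first lemma replaces one term of the sum with a Poisson number of jumps, each as large as the whole sum. Domination by a compound Poisson distribution is classical in risk theory~\cite{BGGS}. Makarychev and Sviridenko~\cite{MS} combined Poisson domination with merging the terms of a dependent sum, and the lemma is a term-by-term version of their argument. We use the convention $0/0=0$.

\begin{lemma}\label{lem:poisson}
Let $0\le d\le S\le M$ be integer random variables, and let $\ell_a=\Exp\big[\frac dS\,\one\{S\ge a\}\big]$ for $a=1,\dots,M$. Then $d\cx J(\ell)$.
\end{lemma}
\begin{proof}
Given $(d,S)$, let $Y=S$ with probability $d/S$, and let $Y=0$ otherwise. Then $\Exp[Y\mid d,S]=d$, so $d\cx Y$ by Jensen's inequality. Also, $\Pr(Y\ge a)=\ell_a$.

Let $Y_1,Y_2,\dots$ be independent copies of $Y$, and let $P$ be an independent Poisson random variable with mean $1$. Then $Y_1+\dots+Y_P$ is distributed as $J(\ell)$. For a convex $\varphi$, let $\alpha_k=\Exp\,\varphi(Y_1+\dots+Y_k)$. Since the $Y_i$ are nonnegative, the differences $\alpha_{k+1}-\alpha_k$ are nondecreasing. Hence $\alpha_1\le\Exp\,\alpha_P$ by Jensen's inequality. That is, $Y\cx J(\ell)$.
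\end{proof}

We will apply Lemma~\ref{lem:poisson} to conditional distributions, so the vector $\ell$ will be random. The next lemma controls each of its coordinates. It is a form of the energy inequality for predictable increasing processes, and we prove it by Garsia's method~\cite{Garsia}. Note that the random variables $u_i$ do not have to be adapted.

\begin{lemma}\label{lem:energy}
Let $u_1,\dots,u_n\ge0$ be random variables with $\sum_iu_i\le1$ and $\Exp\sum_iu_i=e^{-h}$, where $h\in[0,\infty]$. Then
$$\sum_{i=1}^n\Exp[u_i\mid\calF_{i-1}]\cx(T-h)_+ .$$
\end{lemma}
\begin{proof}
Let $A_i=\sum_{j\le i}\Exp[u_j\mid\calF_{j-1}]$, and let $f(c)=\Exp(A_n-c)_+$ for $c\ge0$. The sequence $A_i$ is nondecreasing, and $A_i$ is $\calF_{i-1}$-measurable. Therefore,
$$f(c)\le\Exp\sum_{i=1}^n(A_i-A_{i-1})\one\{A_i>c\}=\Exp\sum_{i=1}^nu_i\one\{A_i>c\}\le\Pr(A_n>c).$$
The function $f$ is Lipschitz, and $f'(c)=-\Pr(A_n>c)$ for almost all $c$. So $e^cf(c)$ is nonincreasing. Since $f(0)=e^{-h}$, we get
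$$f(c)\le e^{-h-c}=\Exp\big((T-h)_+-c\big)_+,$$
with equality at $c=0$. The lemma follows from Fact~\ref{fact:cx}(1).
\end{proof}

In general, bounds on the individual coordinates of a random vector say little about a function of the whole vector. The following lemma shows that they suffice for $J$, provided that the dominating coordinates increase together. This is the reason for describing a compound Poisson distribution by its tail intensities $\ell_a$ rather than by the intensities of individual jump sizes. The second half of the proof is an interpolation argument of the type used by Fan and Lorentz~\cite{FL}.

\begin{lemma}\label{lem:compare}
Let $\Lambda$ be an integrable random vector with values in $\calC$. Let $\ell^*:(0,1)\to\calC$ have nondecreasing coordinates, and suppose that $\Lambda_a\cx\ell^*_a(U)$ for every $a$. If $N$ is independent of $\Lambda$ and of $U$, then
$$J(\Lambda)\cx J(\ell^*(U)).$$
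\end{lemma}
\begin{proof}
Let $\ell_a(u)$ be the quantile function of $\Lambda_a$. Since $\Lambda_1\ge\dots\ge\Lambda_M\ge 0$, the vector $\ell(u)$ lies in $\calC$ for every $u$. We prove that
$$J(\Lambda)\cx J(\ell(U))\cx J(\ell^*(U)).$$
All three random variables have mean $\sum_a\Exp\Lambda_a$.

\medskip
\noindent I. Condition on $N$. Then $N(\Lambda_a)$ is distributed as $N(\ell_a(U))$, which is a nondecreasing function of $U$. Fact~\ref{fact:cx}(3) gives the first inequality conditionally on $N$, and hence unconditionally.

\medskip
\noindent II. Fix $c\ge0$ and let $\varphi(x)=(x-c)_+$. For $y\in\calC$, define
$$\Phi(y)=\Exp\,\varphi(J(y)),\qquad g_a(y)=\Exp\big[\varphi(J(y)+a)-\varphi(J(y)+a-1)\big].$$
Each $g_a$ takes values in $[0,1]$. If $y\le y'$ coordinatewise, then $J(y)\le J(y')$, and thus $g_a(y)\le g_a(y')$ by the convexity of $\varphi$.

By~(\ref{eq:J}), $J(y)=\sum_jjP_j$, where the $P_j$ are independent Poisson random variables with means $\lambda_j=y_j-y_{j+1}$. The derivative of $\Exp\,\varphi(\sum_jjP_j)$ with respect to $\lambda_j$ is
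$$\Exp\big[\varphi(J(y)+j)-\varphi(J(y))\big]=\sum_{a\le j}g_a(y).$$
Hence, along any line segment $y(t)$ in $\calC$,
$$\frac{d}{dt}\Phi(y(t))=\sum_{j=1}^M\lambda_j'(t)\sum_{a\le j}g_a(y(t))=\sum_{a=1}^My_a'(t)\,g_a(y(t)).$$
We apply this to the segment $\ell^t(u)=(1-t)\ell(u)+t\ell^*(u)$, which lies in $\calC$, and integrate over $t$ and $u$:
\begin{equation}\label{eq:interp}
\Exp\,\Phi(\ell^*(U))-\Exp\,\Phi(\ell(U))=\sum_{a=1}^M\int_0^1\!\!\int_0^1g_a(\ell^t(u))\,\big(\ell^*_a(u)-\ell_a(u)\big)\,du\,dt .
\end{equation}
Fubini's theorem applies because $g_a$ is bounded.

For fixed $t$, all coordinates of $\ell^t(u)$ are nondecreasing in $u$. So $u\mapsto g_a(\ell^t(u))$ is nonnegative and nondecreasing. Up to a null set, it is therefore a nonnegative mixture of indicators of intervals $(v,1)$. By Fact~\ref{fact:cx}(1), $\int_v^1(\ell^*_a-\ell_a)\ge0$ for every $v$. Thus each inner integral in~(\ref{eq:interp}) is nonnegative. Since $c$ was arbitrary, the second inequality follows.
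\end{proof}

\begin{proof}[Proof of part I of Theorem~\ref{thm:main}]
Assume first that the $d_i$ are integers and $S\le M$. We remove this assumption in Appendix~\ref{sec:arbitrary}. Define random vectors $\Lambda^{(i)}$ and $\Lambda$ in $\calC$ by
$$\Lambda^{(i)}_a=\Exp\Big[\frac{d_i}{S}\,\one\{S\ge a\}\;\Big|\;\calF_{i-1}\Big],\qquad\Lambda=\sum_{i=1}^n\Lambda^{(i)} .$$
Take $N$ and $T$ independent of $\calF_n$.

Condition on $\calF_n$. Then the vectors $\Lambda^{(i)}$ are fixed, and the $e_i$ are independent. The distribution of $e_i$ is the first marginal of the distribution of $(d_i,S)$ given $\calF_{i-1}$. Applying Lemma~\ref{lem:poisson} to this joint distribution, we get $e_i\cx J(\Lambda^{(i)})$ conditionally on $\calF_n$. We add up these inequalities using Fact~\ref{fact:cx}(2), with independent copies of $N$ on the right, and then remove the conditioning. This gives
\begin{equation}\label{eq:step1}
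\tS\cx J(\Lambda).
\end{equation}

Now fix $a$, and let $u_i=(d_i/S)\one\{S\ge a\}$. Then $\sum_iu_i=\one\{S\ge a\}$, and the expectation of this sum is $e^{-H(a-1)}$. By Lemma~\ref{lem:energy},
$$\Lambda_a\cx\big(T-H(a-1)\big)_+ .$$
The right hand sides form a vector in $\calC$, and each of them is a nondecreasing function of the uniform random variable $U=1-e^{-T}$. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:step2}
J(\Lambda)\cx\sum_{a=1}^MN\big((T-H(a-1))_+\big).
\end{equation}

It remains to identify the last sum. The function $Q$ takes values in $\{0,\dots,M\}$. So, by~(\ref{eq:QH}), the sum almost surely equals
$$\sum_{k=1}^\infty\sum_{a=1}^M\one\{T-\Gamma_k>H(a-1)\}=\sum_{k=1}^\infty\sum_{a=1}^M\one\{Q(T-\Gamma_k)>a-1\}=\sum_{k=1}^\infty Q(T-\Gamma_k)=S^*.$$
Together with~(\ref{eq:step1}) and~(\ref{eq:step2}), this shows that $\tS\cx S^*$.
\end{proof}

\section{Generalizations}\label{sec:general}
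It can be convenient to replace the record transform with multiplication by an independent random variable. Fix $p>0$ and let $w_k=e^{-\Gamma_k/p}$. Given $\Gamma$, choose an index $k$ with probability $w_k/D_p$. Then let $W_p=D_p/w_k$ with probability $w_k^p=e^{-\Gamma_k}$, and let $W_p=0$ otherwise. We have
$$\Exp W_p=\Exp\sum_ke^{-\Gamma_k}=1,\qquad\Exp\big[W_p^{\,p}\big]=\Exp\sum_k\frac{w_k}{D_p}\,D_p^{\,p}=B_p .$$

\begin{corollary}
If $\Exp S<\infty$, then $\tS\cx W_p\,S$ for every $p>0$, where $W_p$ is taken independent of $S$.
\end{corollary}
\begin{proof}
Let $\varphi(x)=(x-c)_+$ with $c\ge 0$. By Jensen's inequality and~(\ref{eq:shift}),
$$\Exp\,\varphi(S^*)\le\Exp\sum_k\frac{w_k}{D_p}\,\varphi\Big(\frac{D_p}{w_k}\,Q(T-\Gamma_k)\Big)=\Exp\sum_k\frac{w_k}{D_p}\,e^{-\Gamma_k}\,\varphi\Big(\frac{D_p}{w_k}\,S\Big)=\Exp\,\varphi(W_pS).$$
The means are equal, so $S^*\cx W_pS$. Now apply Theorem~\ref{thm:main}.
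\end{proof}

Our proof of part I of Theorem~\ref{thm:main} never uses that $d_i$ is $\calF_i$-measurable. So Theorems~\ref{thm:moments} and~\ref{thm:main} hold for arbitrary nonnegative $d_i$ and any filtration. If all $\calF_i$ are trivial, then $\Lambda_a=\Pr(S\ge a)$ is deterministic. In this case,~(\ref{eq:step1}) bounds $\tS$ by the sum of $P$ independent copies of $S$, where $P$ is Poisson with mean $1$. That sum is at most $P\cdot S$ in the convex order, which recovers the bound of~\cite{MS}.

Finally, both theorems extend to infinite sequences by monotone convergence, exactly as in Appendix~\ref{sec:arbitrary}.

\appendix

\section{Arbitrary Random Variables}\label{sec:arbitrary}
The record transform commutes with multiplication by positive constants. So Section~\ref{sec:main} proves $\tS\cx S^*$ whenever the $d_i$ are bounded and are integer multiples of a common number. In the general case, let
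$$r_m(x)=\min\big(m,\;2^{-m}\lfloor2^mx\rfloor\big),\qquad Z_m=\sum_{i=1}^nr_m(d_i).$$
The sequence $r_m(e_i)$ is a decoupled tangent sequence for $r_m(d_i)$. Since $Z_m\le S$, the function $Q$ of $Z_m$ is at most the function $Q$ of $S$, and thus $Z_m^*\le S^*$. For every $c\ge0$, we get
$$\Exp\Big(\sum_{i=1}^nr_m(e_i)-c\Big)_+\le\Exp(Z_m^*-c)_+\le\Exp(S^*-c)_+ .$$
As $m\to\infty$, the left hand side increases to $\Exp(\tS-c)_+$. Since $\Exp\tS=\Exp S=\Exp S^*$, Fact~\ref{fact:cx}(1) gives $\tS\cx S^*$.

\section{Values of $B_p$}\label{sec:values}
By Campbell's formula,
\begin{equation}\label{eq:mgf}
\ln\Exp\,e^{tD_p}=\int_0^\infty\big(e^{te^{-s/p}}-1\big)\,ds=p\sum_{j=1}^\infty\frac{t^j}{j\cdot j!}.
\end{equation}
So the $j$-th cumulant of $D_p$ is $p/j$. For integer $p$, this gives
$$B_p=\sum_{\pi}\;\prod_{b\in\pi}\frac{p}{|b|},$$
where $\pi$ ranges over the partitions of $\{1,\dots,p\}$ into blocks $b$.

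For every $p\ge1$, we have $B_p^{1/p}\ge\Exp D_p=p$. For an upper bound, we use the inequality $x^p\le(p/(et))^pe^{tx}$ and~(\ref{eq:mgf}) with $t=\ln2$:
$$B_p^{1/p}\le\frac{p}{e\ln2}\,\exp\Big(\sum_{j=1}^\infty\frac{(\ln2)^j}{j\cdot j!}\Big)<1.223\,p .$$

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $1$ & $2$ & $3$ & $4$\\ \hline
$B_p$ & $1$ & $5$ & $83/2$ & $1447/3$\\ \hline
$B_p^{1/p}$ & $1$ & $2.236$ & $3.462$ & $4.686$\\ \hline
$(2^{1/p}-1)^{-1}$ & $1$ & $2.414$ & $3.847$ & $5.285$\\ \hline
\end{tabular}
\caption{The optimal constant $B_p^{1/p}$ and the constant in~(\ref{eq:baseline}), to three decimal places.}
\end{figure}

\end{document}
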